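# Subexponential Algorithms on Map Graphs without Crossing Lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Panolan, Saurabh and Zehavi proved that a map graph has either a large grid minor or a tree decomposition whose bags are unions of few cliques. They derived $2^{O(\sqrt k\log k)}n^{O(1)}$-time algorithms on map graphs for Connected Planar $\mathcal F$-Deletion, Connected Vertex Cover, Connected Feedback Vertex Set, Longest Path, Longest Cycle and Cycle Packing. For the last three problems, their proof refines the decomposition and rearranges solutions so that they cross every bag only a few times.

We give a short proof of all these results that needs neither step. Each problem becomes the search for a set of edges in the planar bipartite graph representing the map, or in a constant-factor blow-up of it. A long cycle becomes an Eulerian subgraph. After one exchange argument, a cycle packing is also described by degrees and connectivity alone. For Longest Path and Longest Cycle, the proof also gives the better running time $2^{O(\sqrt k)}n^{O(1)}$, which the same authors had asked for.

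## 1 Introduction

This paper simplifies the design of subexponential parameterized algorithms on map graphs. These graphs, introduced by Chen, Grigni and Papadimitriou [6], record which nations of a map touch, where touching in a single point counts. Equivalently, $G$ is a map graph if there is a planar bipartite graph $B$, with $V(G)$ as one side, such that two vertices are adjacent in $G$ exactly when they have a common neighbor in $B$. The vertices on the other side of $B$ are called *special*. The neighborhood of a special vertex is a clique of $G$, and it can be arbitrarily large.

These cliques obstruct bidimensionality [9], the usual source of such algorithms on planar graphs, because large treewidth no longer forces a comparably large grid minor. Fomin, Lokshtanov and Saurabh [13] obtained running time $2^{O(k^{0.75}\log k)}n^{O(1)}$ for several problems on map graphs. Fomin, Lokshtanov, Panolan, Saurabh and Zehavi [11] lowered the exponent to $O(\sqrt k\log k)$ and gave the first subexponential parameterized algorithms for Longest Path and Longest Cycle on this class. They asked whether the factor $\log k$ can be removed. On unit disk graphs it has since been removed for the path and cycle problems [12] and for Cycle Packing [1]. For map graphs we know of no other proof of the bounds in [11] for these three problems. Our comparisons refer to the arXiv version of that paper.

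### Our results and methods

**Our results.** Longest Path and Longest Cycle ask for a path or a cycle on at least $k$ vertices. Cycle Packing asks for $k$ vertex-disjoint cycles. For a fixed family $\mathcal F$ of graphs with a planar member, we also consider the following problem.

> **$\mathcal F$-Deletion**
> **Input:** A graph $G$ and an integer $k$.
> **Question:** Can one delete a set $S$ of at most $k$ vertices so that no member of $\mathcal F$ is a minor of $G-S$?

Its *connected variant* also requires $G[S]$ to be connected. Taking $\mathcal F=\{K_2\}$ or $\{K_3\}$ gives (Connected) Vertex Cover or (Connected) Feedback Vertex Set. Unlike [11], we do not need the members of $\mathcal F$ to be connected.

We reprove the decomposition lemma announced in [11] (Theorem 3.2) and all the algorithmic theorems of that paper (Table 1). All algorithms are deterministic.

| Problem | This paper | Fomin et al. [11] |
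|---|---|---|
| $\mathcal F$-Deletion | $2^{O(\sqrt k\log k)}$ (Thm 4.1) | $2^{O(\sqrt k\log k)}$ |
| (Connected) Vertex Cover | $2^{O(\sqrt k\log k)}$ (Thm 4.1) | $2^{O(\sqrt k\log k)}$ |
| (Connected) Feedback Vertex Set | $2^{O(\sqrt k\log k)}$ (Thm 4.1) | $2^{O(\sqrt k\log k)}$ |
| Longest Path, Longest Cycle | $2^{O(\sqrt k)}$ (Thms 5.1, 5.3) | $2^{O(\sqrt k\log k)}$ |
| Cycle Packing | $2^{O(\sqrt k\log k)}$ (Thm 6.1) | $2^{O(\sqrt k\log k)}$ |

*Table 1: Running times on map graphs, up to polynomial factors.*

**Methods.** As in [11], we may assume that $B$ has treewidth $O(\sqrt k)$. The proof in [11] then passes to a decomposition of $G$ with large bags. Most of its work goes into two sublinear crossing lemmas, which rearrange a solution so that few of its edges leave any bag. We keep the decomposition of $B$ and translate the solutions instead.

A cycle of $G$ is a closed walk in $B$ that visits each vertex of $G$ at most once. The walk may cross a separator many times, but we never need the order of these crossings: by Euler's theorem, degrees and connectivity suffice. This is the idea behind the description of Hamiltonian line graphs by Harary and Nash-Williams [16]. It was extended to hypergraphs by Gu, Lai and Song [15], and used on graphs of bounded treewidth by Lampis, Makino, Mitsou and Uno [17].

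For Cycle Packing we borrow from [11] the choice of a packing with as many triangles inside special cliques as possible, and the idea of trading a cyclic configuration for such triangles. There, the trade is applied to some of the path fragments at each bag, together with a system of distinct representatives. The remaining fragments are counted using planarity. We trade whole cycles, with no reference to a decomposition. It follows that the other cycles meet the special vertices in the pattern of a forest. They become disjoint after one special vertex is removed from each, and this can again be expressed by degrees and connectivity.

For $\mathcal F$-Deletion we follow the idea of [11] that only a constant number of vertices survive in each clique. We supply the dynamic program sketched there, using a known compression of boundaried graphs [2, 18].

Section 2 lists the standard facts we use. Section 3 gives the decomposition and one dynamic program that serves all the problems. Sections 4, 5 and 6 treat deletion, long cycles and packing, and are independent of one another.

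## 2 Preliminaries

**Map graphs.** As in [11], a map graph $G$ is given together with $B$, and $n$ denotes the size of the input. We call the vertices of $G$ *nations*. A *witness* of an edge of $G$ is a special vertex adjacent to both its ends. By attaching pendant special vertices, we assume that every nation has a neighbor in $B$. For bounded $k$, our running times are to be read as $n^{O(1)}$.

**Edge sets and treewidth.** We use the standard notions of minors and tree decompositions [8]. We identify a set of edges with the subgraph it forms, so each of its components contains an edge. For a set $A$ of edges of a multigraph $M$, the *boundary* $\partial A$ is the set of vertices incident both with $A$ and with $E(M)\setminus A$.

**Proposition 2.1** ([14, 22]; see [8, Theorem 7.23]). *Given a planar graph and an integer $t\ge1$, one can find in polynomial time a $t\times t$ grid minor or a tree decomposition of width less than $5t$.*

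The next facts are used only in Section 4. A graph is *$\mathcal F$-free* if it has no minor in $\mathcal F$. Two graphs $J,J'$ containing a vertex set $R$ are *$R$-equivalent* if, for every graph $H$ that shares with them only vertices of $R$, the graph $J\cup H$ is $\mathcal F$-free exactly when $J'\cup H$ is. The names of the vertices outside $R$ are immaterial.

**Proposition 2.2.** *Fix a finite family $\mathcal F$.*

1. *$\mathcal F$-freeness can be tested in polynomial time* [20].
2. *For each fixed $R$, there are finitely many $R$-equivalence classes. This holds for every property definable in monadic second-order logic* [5, 7].
3. *If $\mathcal F$ has a planar member, then $\mathcal F$-free graphs have bounded treewidth* [19], *and a decomposition of constant width can be found in linear time* [3].

The last fact is used only to improve on [11], in Theorem 5.3. We write $p\vee q$ for the finest common coarsening of partitions $p$ and $q$.

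**Proposition 2.3** ([4]). *Given a family $\mathcal P$ of partitions of a nonempty set $R$, one can compute in time $|\mathcal P|\,2^{O(|R|)}$ a subfamily $\mathcal P'$ of size at most $2^{|R|-1}$ with the following property. For every partition $q$ of $R$, if $p\vee q=\{R\}$ for some $p\in\mathcal P$, then this holds for some $p\in\mathcal P'$.*

## 3 Decomposition of Map Graphs and Dynamic Programming

We first transfer grid minors from $B$ to $G$; for related arguments see [10, 11, 13]. This is the only use of the planarity of $B$.

**Lemma 3.1.** *Given $G$, $B$ and $t\ge 1$, one can find in polynomial time a $t\times t$ grid minor of $G$, or a tree decomposition of $B$ with bags of size at most $10t$.*

*Proof.* Apply Proposition 2.1 to $B$ and $2t$, and suppose it returns a grid minor. Merging $2\times2$ blocks gives a model of the $t\times t$ grid in $B$ whose branch sets have more than one vertex. Each special vertex in a branch set therefore has a neighboring nation in that set.

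Remove the special vertices from all branch sets. Each set remains nonempty and is connected in $G$. If an edge $vs$ of $B$ joined two branch sets, with $s$ special, then $v$ is adjacent in $G$ to a neighbor of $s$ in the branch set of $s$. So we have a model in $G$. ∎

**Theorem 3.2.** *Given $G$, $B$ and $t\ge1$, one can find in polynomial time a $t\times t$ grid minor of $G$, or a tree decomposition of $G$ in which every bag is a union of at most $10t$ cliques. Each of these cliques is a single nation or the neighborhood of a special vertex.*

*Proof.* In the decomposition from Lemma 3.1, replace every special vertex by its neighborhood. Each edge of $G$ is covered wherever one of its witnesses occurred. A nation now occupies the union of its old subtree and the subtrees of its special neighbors. Each of the latter meets the former, so the union is connected. ∎

Our algorithms use Lemma 3.1 directly, together with the following standard form of dynamic programming.

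Suppose that some edge sets of a multigraph $M$ are declared *solutions*, and that solutions can be recognized in polynomial time. For $X\subseteq A\subseteq E(M)$, a *completion* of $X$ is a set $Y\subseteq E(M)\setminus A$ such that $X\cup Y$ is a solution. A *signature* is a polynomial-time computable function of $(A,X)$ such that, for each $A$, subsets with equal signatures have the same completions.

**Lemma 3.3.** *Let $M$ be given with a tree decomposition with bags of size at most $w$. Suppose that a signature takes at most $N$ values for each $A$ with $|\partial A|\le w$. Then a solution, if there is one, can be found in time $N^2|M|^{O(1)}$.*

*Proof.* Root the decomposition, and hang each edge of $M$ as a new leaf below a bag containing its ends. Make the tree binary by duplicating bags, and discard subtrees that contain no new leaf. The set $A$ of edges below any node has its boundary inside a bag. Going upwards, we compute for each such $A$ a family $\mathcal R_A$ of at most $N$ subsets of $A$ such that

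$$\text{every completion of a subset of $A$ is a completion of a member of }\mathcal R_A.\tag{$*$}$$

At a leaf, the candidates are both subsets of $A$. A node with one child inherits the child's family. If $A=A_1\cup A_2$ has two children, the candidates are the sets $X_1\cup X_2$ with $X_i\in\mathcal R_{A_i}$. They satisfy $(*)$: in any solution, first replace the part in $A_1$ by a member of $\mathcal R_{A_1}$, and then do the same for $A_2$. We prune the candidates by keeping one for each signature, which preserves $(*)$. At the root, $(*)$ says that the family contains a solution if one exists. ∎

The *trace* of $X\subseteq A$ consists of the partition of $V(X)\cap\partial A$ induced by the components of $X$, and the number of components of $X$ that miss $\partial A$. If $|\partial A|\le w$, there are at most $(w+1)^w(|E(M)|+1)$ traces. For $Y\subseteq E(M)\setminus A$, the components of $X\cup Y$ arise by gluing those of $X$ and $Y$ along $\partial A$. Hence their number depends only on $Y$ and the trace of $X$.

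One application of Lemma 3.3 covers both Sections 5 and 6. Suppose the edges of $M$ have at most four colors. If an edge set has $d_i$ edges of color $i$ at a vertex $v$, its *reduced degrees* at $v$ are the pairs $(\min\{d_i,3\},\ d_i\bmod 6)$. A *degree condition* at $v$ is any condition on these pairs.

**Lemma 3.4.** *Let $M$ be given with a tree decomposition with bags of size at most $w$, a degree condition at each vertex, a set of vertices called hubs, and integers $m_1,\dots,m_4,c$. In time $2^{O(w\log w)}|M|^{O(1)}$ one can find, if it exists, an edge set that satisfies all degree conditions, has $m_i$ edges of color $i$ for each $i$, and has $c$ components, none containing two hubs.*

*Proof.* Call $X\subseteq A$ *dead* if it violates the condition at a vertex with no edge outside $A$, or if one of its components contains two hubs. Dead sets have no completion, and they receive a common signature. The signature of any other $X$ lists:

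- its number of edges of each color;
- its reduced degrees at the vertices of $\partial A$;
- its trace and, for each class of the partition, whether the corresponding component has a hub outside $\partial A$.

Together with $Y$, these data determine the color counts of $X\cup Y$, whether it satisfies all degree conditions, its number of components, and whether one of them has two hubs. There are $2^{O(w\log w)}|M|^{O(1)}$ signatures, so Lemma 3.3 applies. ∎

## 4 Feedback Vertex Set and $\mathcal F$-Deletion

**Theorem 4.1.** *For every fixed family $\mathcal F$ with a planar member, $\mathcal F$-Deletion and its connected variant can be solved on map graphs in time $2^{O(\sqrt k\log k)}n^{O(1)}$.*

By keeping only its minor-minimal members, we may assume that $\mathcal F$ is finite [21]. We need the following known compression of $\mathcal F$-free graphs (compare [2] and [18, Section 3]), whose proof we include.

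**Lemma 4.2.** *Given an $\mathcal F$-free graph $J$ and $R\subseteq V(J)$, one can compute in polynomial time an $R$-equivalent graph with $O(|R|+1)$ vertices and edges.*

*Proof.* If $|R|$ is bounded by a constant, then by Proposition 2.2 we can fix a representative of each class, and finitely many graphs $H$ that distinguish the classes. Testing each $J\cup H$ for $\mathcal F$-freeness identifies the representative of $J$.

In general, take a rooted binary tree decomposition of $J$ of constant width $\eta$. Mark the root and, for each vertex of $R$, one node whose bag contains it. Close the marked set under lowest common ancestors. There are $O(|R|+1)$ marked nodes. The unmarked nodes form $O(|R|+1)$ subtrees, each adjacent to at most two marked nodes.

Let $Q\supseteq R$ be the union of the marked bags, and let $J_i$ be the graph induced by the union of the bags of the $i$th subtree. Then $J$ is the union of $J[Q]$ and the graphs $J_i$. The graph $J[Q]$ has $O(|R|+1)$ vertices and edges, since its treewidth is at most $\eta$. Each $J_i$ meets the other pieces only in $Q_i=V(J_i)\cap Q$, and $|Q_i|\le2\eta+2$. Replace each $J_i$ in turn by its $Q_i$-equivalent representative. ∎

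*Proof of Theorem 4.1.* Fix a planar member of $\mathcal F$. Let it have $d$ vertices and be a minor of the $h\times h$ grid. If a special vertex has at least $k+d$ neighbors, the answer is No. Otherwise apply Lemma 3.1 with $t=h\lceil\sqrt{k+1}\rceil$. A $t\times t$ grid contains $k+1$ disjoint $h\times h$ grids, so a grid minor also gives the answer No. We are left with a decomposition of $B$ with bags of size at most $w=O(\sqrt k)$.

We apply Lemma 3.3 to $B$. A solution is the set of all edges of $B$ incident with a feasible deletion set $S$. Observe that $G[S]$ is connected exactly when this edge set is.

*The signature.* For $X\subseteq A$, call a nation *deleted* if it is incident with $X$, and *kept* if it is incident with $A\setminus X$. Let $G_X$ be the graph on the kept nations in which two are adjacent if edges of $A\setminus X$ join them to a common special vertex. Call $X$ *dead* if some nation is both deleted and kept, or if $G_X$ is not $\mathcal F$-free. Dead sets have no completion, and they receive a common signature.

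For any other $X$, let $R_X$ consist of the kept nations that lie in $\partial A$ or are joined by an edge of $A$ to a special vertex in $\partial A$. The signature of $X$ lists:

- the number of deleted nations, and the trace of $X$;
- the set $R_X$;
- the graph that Lemma 4.2 returns for $(G_X,R_X)$, with its vertices outside $R_X$ named $1,2,\dots$.

Since $G_X$ has no clique on $d$ vertices, $|R_X|\le dw$. Moreover, $R_X$ lies in a set of at most $(k+d)w$ nations that depends only on $A$. There are thus $2^{O(\sqrt k\log k)}n^{O(1)}$ signatures.

*Correctness.* Let $X$ and $X'$ have the same signature, and let $X\cup Y$ be the solution belonging to $S$. Put $R=R_X=R_{X'}$. The sets $X$ and $X'$ keep the same nations of $\partial A$, namely those in $R$. Hence $X'\cup Y$ is the set of all edges incident with a set $S'$ of nations, and $|S'|=|S|$. It has as many components as $X\cup Y$, because the traces agree.

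Let $H$ be the subgraph of $G$ induced by $R$ and the nations outside $S$ that are not incident with $A$. Consider an edge $uv$ of $G-S$ with witness $s$. If $us,vs\in A$, then $uv$ lies in $G_X$. Otherwise, say $vs\notin A$. Then $v$ is in $\partial A$ or is not incident with $A$, so $v\in V(H)$. The same holds for $u$ if $us\notin A$. If $us\in A$, then $s\in\partial A$ and so $u\in R$. In both cases $uv$ lies in $H$.

Therefore $G-S=G_X\cup H$, and likewise $G-S'=G_{X'}\cup H$. The graphs $G_X$ and $G_{X'}$ are $R$-equivalent and meet $H$ only in $R$. So $G-S'$ is $\mathcal F$-free, and $X'\cup Y$ is a solution. ∎

## 5 Longest Cycle

**Theorem 5.1.** *Longest Cycle and Longest Path can be solved on map graphs in time $2^{O(\sqrt k\log k)}n^{O(1)}$.*

Let $2B$ be the multigraph obtained by doubling every edge of $B$. The next lemma takes the place of the first crossing lemma of [11].

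**Lemma 5.2.** *Let $\ell\ge3$. Then $G$ has a cycle on $\ell$ vertices if and only if $2B$ has a connected set of $2\ell$ edges in which every nation has degree $0$ or $2$ and every special vertex has even degree.*

*Proof.* Given a cycle $v_1\dots v_\ell$, choose a witness $s_i$ of each edge $v_iv_{i+1}$, with indices modulo $\ell$. The closed walk $v_1s_1v_2\dots v_\ell s_\ell v_1$ passes each nation at most once. It therefore uses each edge of $B$ at most twice, and gives the required edge set in $2B$.

Conversely, such an edge set has an Euler tour. The tour alternates between nations and special vertices, and it passes $\ell$ nations, each exactly once. Consecutive nations have a common special neighbor, so they form a cycle of $G$. ∎

*Proof of Theorem 5.1.* Apply Lemma 3.1 with $t=2\lceil\sqrt k\rceil$. The $t\times t$ grid is Hamiltonian, so a grid minor gives a cycle and a path on at least $k$ vertices. Otherwise we have a decomposition of $2B$ with bags of size $O(\sqrt k)$. For every $\ell$ with $\max\{k,3\}\le\ell\le n$, test the condition of Lemma 5.2 by Lemma 3.4, using one color, no hubs and $c=1$.

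For Longest Path with $k\ge2$, add a new nation adjacent to all special vertices, and put it in every bag. This adds a universal vertex to $G$. The new graph has a cycle on at least $k+1$ vertices exactly when $G$ has a path on at least $k$ vertices. Lemmas 3.4 and 5.2 do not use planarity, so they still apply. ∎

Since connectivity is the only global constraint here, the logarithm can be removed.

**Theorem 5.3.** *Longest Cycle and Longest Path can be solved on map graphs in time $2^{O(\sqrt k)}n^{O(1)}$.*

*Proof.* We change only the pruning step in the algorithm above. Let $w=O(\sqrt k)$ bound the bag size. Discard the dead candidates, and group the others by all entries of their signature except the partition. There are $2^{O(w)}n^{O(1)}$ groups. Within a group, the set $R=V(X)\cap\partial A$ is fixed, and the validity of a completion $Y$ can differ between members only through the connectivity of $X\cup Y$.

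If $R=\emptyset$, all members have the same signature, and we keep one. If $R\neq\emptyset$ and the members have a component missing $\partial A$, they have no completion, and we keep none.

In the remaining case, let $p_X$ be the partition in the trace of $X$. Let $q_Y$ be the partition of $R$ by connectivity in $Y$, where vertices outside $V(Y)$ are singletons. Then $X\cup Y$ is connected exactly when every component of $Y$ meets $R$ and $p_X\vee q_Y=\{R\}$. By Proposition 2.3, we can keep at most $2^{w}$ members of the group and preserve $(*)$.

All families thus have size $2^{O(w)}n^{O(1)}$, and are computed within such a time bound. ∎

## 6 Cycle Packing

**Theorem 6.1.** *Cycle Packing can be solved on map graphs in time $2^{O(\sqrt k\log k)}n^{O(1)}$.*

A *special triangle* is a triangle of $G$ whose three nations have a common special neighbor. A *lift* of a cycle $v_1\dots v_\ell$ of $G$ is a cycle $v_1s_1\dots v_\ell s_\ell$ of $B$. Lifts of disjoint cycles may share special vertices. The next lemma shows that one exceptional vertex per lift accounts for all of this sharing.

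**Lemma 6.2.** *If $G$ has $k$ vertex-disjoint cycles, then they can be chosen as follows. Each cycle that is not a special triangle has a lift with a distinguished special vertex, its anchor. Deleting from each lift its own anchor leaves pairwise vertex-disjoint paths.*

*Proof.* Choose $k$ disjoint cycles with as many special triangles as possible, and let $\mathcal C$ consist of those that are not special triangles. No three nations of a cycle in $\mathcal C$ have a common special neighbor, since we could replace the cycle by that triangle. Distinct edges of such a cycle thus have no common witness, and any choice of witnesses gives a lift. Fix one lift for each cycle in $\mathcal C$.

Let $I$ be the bipartite graph that joins each $C\in\mathcal C$ to the special vertices on its lift. We claim that $I$ is a forest. Suppose it has a cycle $C_1s_1C_2s_2\dots C_rs_r$, where $r\ge2$ and indices are taken modulo $r$. In the lift of $C_i$, the vertices $s_i$ and $s_{i-1}$ witness two distinct edges $e_i$ and $f_i$ of $C_i$. Let $u_i$ be an end of $f_i$ that is not an end of $e_i$. The triples
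$$e_i\cup\{u_{i+1}\}\subseteq N_B(s_i),\qquad i=1,\dots,r,$$
are pairwise disjoint special triangles. Substituting them for $C_1,\dots,C_r$ contradicts our choice, which proves the claim.

Root each component of $I$ at a special vertex, and let the anchor of $C\in\mathcal C$ be its parent. The other special vertices on the lift of $C$ are its children. No vertex has two parents, so the paths are disjoint. ∎

To encode such a packing, we build a multigraph $M$. Its vertices are those of $B$ and, for each special vertex $s$, a new *hub* $s^*$. For each edge $vs$ of $B$, it has a red and a blue edge between $v$ and $s$, and a green and a black edge between $v$ and $s^*$.

Black edges will encode special triangles, and green edges will close paths through their anchors. Red edges serve only to exclude "cycles" on two nations. Call $Z\subseteq E(M)$ *valid* if:

- **(a)** at each nation, $Z$ has no edge, or one black edge, or two blue edges, or one green and one red edge;
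- **(b)** at each special vertex, $Z$ has no edge, or two edges of which at most one is red;
- **(c)** at each hub, the number of black edges of $Z$ is divisible by $3$;
- **(d)** no component of $Z$ contains two hubs.

The *value* of a set with $g$ green and $b$ black edges is $g/2+b/3$.

**Lemma 6.3.** *$G$ has $k$ vertex-disjoint cycles if and only if $M$ has a valid set of value at least $k$.*

*Proof.* Take a packing as in Lemma 6.2. For each special triangle, choose a common special neighbor $s$, and select the three black edges from the triangle to $s^*$. In each lift, replace the anchor $s$ by $s^*$. Select the two edges at $s^*$ in green, the next edge on either side in red, and all other edges of the lift in blue.

A lift has at least three nations, so its two red edges end at different special vertices. Together with the disjointness of the paths, this gives (a) and (b), and (c) is clear. Without the hubs, the selected edges form disjoint paths, and each path or triangle nation is attached to just one hub. This gives (d). The value is $k$.

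Conversely, let $Z$ be valid. Splitting the black edges at each hub into triples gives $b/3$ special triangles. By (a), they are disjoint and their nations have no other edges in $Z$.

Now leave a hub $s^*$ along a green edge and keep following $Z$. By (a) and (b), we pass through vertices of degree two until we enter a hub along a green edge. By (d), this hub is $s^*$ again. The green edges are thus paired up by $g/2$ cycles of the form
$$s^*\,v_1\,s_1\,v_2\cdots s_{\ell-1}\,v_\ell\,s^*,$$
and no two of these share a nation. We have $\ell\ne1$, as $v_1$ cannot have two green edges. We have $\ell\neq2$, as $s_1$ cannot have two red edges. So $\ell\ge3$, and $v_1\dots v_\ell$ is a cycle of $G$. Altogether we obtain $g/2+b/3$ disjoint cycles. ∎

*Proof of Theorem 6.1.* Apply Lemma 3.1 with $t=2\lceil\sqrt k\rceil$. The $t\times t$ grid has $k$ disjoint cycles, so a grid minor gives the answer Yes. Otherwise, add $s^*$ to every bag containing $s$. This gives a decomposition of $M$ with bags of size $O(\sqrt k)$. Conditions (a)–(c) are degree conditions. So Lemma 3.4, applied to the polynomially many choices of $m_1,\dots,m_4,c$, decides whether there is a valid set of value at least $k$. Lemma 6.3 completes the proof. ∎

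## 7 Conclusion

The algorithms of [11] follow from the planar grid theorem and ordinary dynamic programming, once solutions are expressed in the bipartite graph $B$. Two questions from [11] are not settled by our argument.

- Can the factor $\log k$ also be removed for Cycle Packing and Feedback Vertex Set on map graphs? Condition (d) requires hubs to stay apart, so Proposition 2.3 does not apply to it as it stands.
- How fast can one find a cycle on exactly $k$ vertices in a map graph? Lemma 5.2 controls the exact length, but a large grid minor no longer decides the instance.
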